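\documentclass{amsart}

\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\ff}{\mathbb{F}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\jj}{\mathcal{J}}
\newcommand{\lcm}{\mathrm{lcm}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\cont}{\medskip\noindent{\bf Example \ref{ex:run}} (Cont.). }

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The Cycle Structure of Conjunctive Boolean Networks]{The Cycle Structure of Conjunctive Boolean Networks: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

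\begin{abstract}
Jarrah, Laubenbacher and Veliz-Cuba counted the limit cycles of each length in a conjunctive Boolean network with strongly connected dependency graph. For general graphs they bounded these numbers by two polynomials attached to the poset of strongly connected components. We give a short, self-contained proof of these results, including the sharpness of the lower bound and the exact number of fixed points. The proof counts how often each variable equals $1$ during one period. This count cannot increase along an edge, so it is constant on each component, which forces every variable to copy its inputs from its own component. No powers of matrices and no results on long walks are needed.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

A recurring question about networks is how much of their long-term behavior can be read from their wiring. Conjunctive Boolean networks are a natural test case, because the wiring determines them completely. Jarrah, Laubenbacher and Veliz-Cuba \cite{JLV} described their limit cycles in terms of the feedback loops of the wiring and the way these loops are linked. The purpose of this paper is to derive that description from one elementary count.

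Order $\ff_2=\{0,1\}$ by $0<1$. Let $G$ be a directed graph on $\{1,\dots,n\}$, loops allowed. We call $u$ an \emph{input} of $v$ if $u\to v$ is an edge, and we assume that every vertex has an input. The \emph{conjunctive Boolean network} with \emph{dependency graph} $G$ is the map
\[
f=(f_1,\dots,f_n):\ff_2^n\longrightarrow\ff_2^n,\qquad
f_v(x)=\prod_{u\to v}x_u=\min_{u\to v}x_u .
\]
A \emph{limit cycle} of length $m$ is the orbit of a periodic point of least period $m$. If $C(f)_m$ is the number of such cycles, the \emph{cycle structure} of $f$ is the formal sum
\[
\cc(f)=\sum_{m\geq1}C(f)_m\,\cc_m .
\]
Inequalities between such sums are meant coefficient by coefficient. Exchanging $0$ and $1$ turns AND into OR, so everything below applies to disjunctive networks too.

\begin{example}\label{ex:run}
The dependency graph of $f=(x_2,\,x_1,\,x_1x_6,\,x_3,\,x_4,\,x_5)$ consists of the cycles $1\to2\to1$ and $3\to4\to5\to6\to3$ together with the edge $1\to3$.
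\end{example}

The main result of \cite{JLV} has three parts: a formula for $\cc(f)$ when $G$ is strongly connected, a sharp lower bound and an upper bound for $\cc(f)$ in general, and a formula for the number of fixed points. We prove them as Theorem \ref{thm:count}, Theorems \ref{thm:lower} and \ref{thm:upper}, and Theorem \ref{thm:fixed}. Numbered references to \cite{JLV} follow its 2008 arXiv version. The closest earlier work is the following.

\begin{itemize}
\item The proof in \cite{JLV} builds on \cite{CLP}. It uses the partition of a strongly connected graph into cyclically arranged classes, and the existence of walks of all large lengths in the appropriate residue classes. The bounds then come from inclusion-exclusion over families of limit cycles.
\item Veliz-Cuba and Laubenbacher \cite{VL} extend the formula and the bounds to semilattice networks, referring to \cite{JLV} for the proof of the bounds. Their Section 6.2 contains the shortest earlier argument we know for the strongly connected case. It takes the same two facts about classes and long walks as given.
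\item The strongly connected case is also treated in \cite{GH,GN}, and Gadouleau \cite{Gad} surveys it, starting from the cyclic partition. Gao, Chen and Ba\c{s}ar \cite{GCB} identify the limit cycles with binary necklaces by decomposing the graph into irreducible pieces.
\item Chen, Gao and Ba\c{s}ar \cite[Theorem 1]{CGB} show that, on a limit cycle, each nontrivial component moves as if it were isolated. Their proof also starts from the cyclic partition. Their theorem contains the conclusion of our Lemma \ref{lem:copy}.
\item The fixed points are described by up-sets in \cite{Gad}, and by antichains, for a continuous analogue, in \cite{VW}.
\end{itemize}

Thus what we contribute is the proof. The earlier arguments above first analyze the walks of the graph and then deduce what a limit cycle looks like. We obtain the shape of a limit cycle directly, by adding one inequality over a period. The device of adding inequalities around a closed loop to force equalities is familiar elsewhere, for instance in max-plus spectral theory \cite{BCOQ}. The only facts we use without proof are M\"obius inversion, inclusion-exclusion, and the splitting of a closed walk into directed cycles.

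%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Periodic Trajectories and the Dependency Graph}

\subsection{Components and Loop Numbers}
Let $G_1,\dots,G_t$ be the strongly connected components of $G$, called \emph{components} for short. A component is \emph{trivial} if it has no edge. As in \cite[Sections 4--7]{JLV}, we assume that no component is trivial, so every vertex has an input in its own component. This assumption is removed in Section \ref{sec:trivial}.

Write $i\preceq j$ if $G_j$ can be reached from $G_i$. This is a partial order on $[t]=\{1,\dots,t\}$. For $K\subseteq[t]$ put
\[
\up K=\{j: k\preceq j\text{ for some }k\in K\},\qquad
\dn K=\{j: j\preceq k\text{ for some }k\in K\}.
\]
Let $h_i$ be the conjunctive network on $G_i$. Then $h=(h_1,\dots,h_t)$ is the network obtained from $f$ by deleting all edges between components. The \emph{loop number} $l_i$ of $G_i$ is the greatest common divisor of the lengths of its directed cycles. It divides the length of every closed walk in $G_i$, because such a walk splits into directed cycles.

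\cont Here $G_1$ and $G_2$ have vertex sets $\{1,2\}$ and $\{3,4,5,6\}$, with $l_1=2$, $l_2=4$ and $1\prec2$.

\subsection{Periodic Trajectories}
\begin{definition}
A \emph{periodic trajectory} of $f$ is a periodic sequence of states $x=(x(\tau))_{\tau\in\zz}$ with $x(\tau+1)=f(x(\tau))$ for all $\tau$.
\end{definition}

The map $x\mapsto x(0)$ identifies periodic trajectories with periodic points, and the time shift with $f$. So the limit cycles are the orbits of the shift. Since $f_v$ is a minimum, every periodic trajectory satisfies
\begin{equation}\label{eq:edge}
x_v(\tau+1)\leq x_u(\tau)\qquad\text{for every edge $u\to v$ and every $\tau$.}
\end{equation}

\begin{lemma}\label{lem:copy}
Let $x$ be a periodic trajectory of a conjunctive network. If the edge $u\to v$ lies inside a component, then $x_v(\tau+1)=x_u(\tau)$ for all $\tau$.
\end{lemma}

\begin{proof}
Let $m$ be a period of $x$, and let $w(v)$ be the number of ones among $m$ consecutive terms of the sequence $x_v$. Adding the inequalities (\ref{eq:edge}) for $m$ consecutive values of $\tau$ gives $w(v)\leq w(u)$ for every edge $u\to v$. If the edge lies inside a component, a path from $v$ back to $u$ gives $w(u)\leq w(v)$ as well. So none of the inequalities that were added is strict.
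\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Networks with One Component}

In this section $G$ is strongly connected with loop number $c$. We show that a periodic trajectory is a single binary sequence, repeated at every vertex with a delay.

\begin{theorem}\label{thm:wave}
Fix a vertex $o$. The map $x\mapsto x_o$ is a bijection from the periodic trajectories of $f$ to the sequences $s:\zz\to\ff_2$ with $s(\tau+c)=s(\tau)$ for all $\tau$. It commutes with the shift.
\end{theorem}

\begin{proof}
Let $d(v)$ be the distance from $o$ to $v$. Let $x$ be a periodic trajectory and $s=x_o$. Applying Lemma \ref{lem:copy} along a shortest path gives
\begin{equation}\label{eq:wave}
x_v(\tau)=s(\tau-d(v)),
\end{equation}
so $s$ determines $x$. Applying it around a directed cycle of length $k$ through $v$ shows that $k$ is a period of $x_v$, and hence of $s$. The periods of $s$ form a subgroup of $\zz$, so $c$ is one of them.

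Conversely, let $c$ be a period of $s$ and define $x$ by (\ref{eq:wave}). Given an edge $u\to v$, let $k$ be the length of a path from $v$ to $o$. Both $d(u)+1+k$ and $d(v)+k$ are lengths of closed walks, so $d(v)\equiv d(u)+1\pmod c$. Hence every input of $v$ has the value $x_v(\tau+1)$ at time $\tau$. So $x$ is a periodic trajectory, and $x_o=s$.
\end{proof}

\begin{theorem}[{\cite[Theorem 3.8 and Corollary 3.9]{JLV}}]\label{thm:count}
The lengths of the limit cycles of $f$ are exactly the divisors of $c$, and the fixed points are $(0,\dots,0)$ and $(1,\dots,1)$. If $m=p_1^{k_1}\cdots p_r^{k_r}$ is the prime factorization of a divisor of $c$, then the number of points of least period $m$ is
\[
m\,C(f)_m=\sum_{k\mid m}\mu(m/k)\,2^k
=\sum_{i_1,\dots,i_r\in\{0,1\}}(-1)^{i_1+\dots+i_r}\,2^{p_1^{k_1-i_1}\cdots p_r^{k_r-i_r}},
\]
where $\mu$ is the M\"obius function.
\end{theorem}

\begin{proof}
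We use Theorem \ref{thm:wave}. The least period of $s$ divides $c$, and each divisor $m$ occurs, as the indicator sequence of $m\zz$ shows. The two constant sequences give the fixed points. For $m\mid c$, exactly $2^m$ sequences have $m$ as a period, so $\sum_{k\mid m}k\,C(f)_k=2^m$. M\"obius inversion gives the first sum, and the second lists its nonzero terms.
\end{proof}

\cont We obtain $\cc(h_1)=2\cc_1+\cc_2$ and $\cc(h_2)=2\cc_1+\cc_2+3\cc_4$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Networks with Several Components}

We return to a general graph $G$. The edges between components do not create limit cycles. They only select among the limit cycles of $h$.

\begin{theorem}\label{thm:select}
The periodic trajectories of $f$ are exactly the periodic trajectories of $h$ that satisfy (\ref{eq:edge}) on the edges between components.
\end{theorem}

\begin{proof}
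Let $x$ be a periodic trajectory of either network. By Lemma \ref{lem:copy}, the inputs of $v$ in its own component, of which there is at least one, all have the value $x_v(\tau+1)$ at time $\tau$. So the rule of $h$ holds at $v$. The rule of $f$ holds there if and only if none of the other inputs has a smaller value.
\end{proof}

For a finite shift-invariant set $S$ of periodic trajectories, let $\|S\|$ be the sum of $\cc_{|\gamma|}$ over the shift orbits $\gamma\subseteq S$. It is additive on disjoint unions. The Cartesian product of an orbit of size $a$ and an orbit of size $b$ consists of $ab$ pairs, each of least period $\lcm(a,b)$. So $\|S\times S'\|=\|S\|\,\|S'\|$ if, as in \cite{JLV}, we multiply by the rule
\[
\cc_a\,\cc_b=\gcd(a,b)\,\cc_{\lcm(a,b)} .
\]
The integer combinations of the $\cc_m$ then form a commutative ring with $1=\cc_1$, and polynomials in the $\cc(h_i)$ are evaluated in this ring. Theorems \ref{thm:count} and \ref{thm:select} give the following at once.

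\begin{corollary}\label{cor:product}
We have $\cc(f)\leq\cc(h)=\prod_{i}\cc(h_i)$. In particular, the length of every limit cycle of $f$ divides $\lcm(l_1,\dots,l_t)$.
\end{corollary}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Regular and Admissible Trajectories}

Both bounds come from replacing the condition in Theorem \ref{thm:select} by one that involves only the poset. In a periodic trajectory of $h$, call component $i$ \emph{on} if all its variables are $1$ at all times, and \emph{off} if they are all $0$ at all times. Each $h_i$ has exactly one periodic trajectory of each of these two kinds.

\begin{definition}
A periodic trajectory of $h$ is
\begin{enumerate}
\item \emph{regular} if, whenever $i\prec j$, either $i$ is on or $j$ is off;
\item \emph{admissible} if, whenever $i\prec j$, both implications
\[
i\text{ off}\Longrightarrow j\text{ off},\qquad j\text{ on}\Longrightarrow i\text{ on}
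\]
hold.
\end{enumerate}
We write $\mathrm{Reg}$ and $\mathrm{Adm}$ for these two sets, and $\mathrm{Per}$ for the set of periodic trajectories of $f$.
\end{definition}

The two notions, and the plan of using them as bounds, are taken from \cite{JLV}. There regularity is phrased with maximal antichains. We use only the pairwise condition above.

\begin{proposition}\label{prop:sandwich}
$\mathrm{Reg}\subseteq\mathrm{Per}\subseteq\mathrm{Adm}$. Hence $\|\mathrm{Reg}\|\leq\cc(f)\leq\|\mathrm{Adm}\|$.
\end{proposition}

\begin{proof}
If $x$ is regular and $u\to v$ joins two components, then $x_u$ is always $1$ or $x_v$ is always $0$. So (\ref{eq:edge}) holds, and $x\in\mathrm{Per}$ by Theorem \ref{thm:select}.

If $x\in\mathrm{Per}$, it is a periodic trajectory of $h$ by the same theorem. Let $i\prec j$, $u\in G_i$ and $v\in G_j$. Along a path from $u$ to $v$, of length $k$ say, (\ref{eq:edge}) gives $x_v(\tau+k)\leq x_u(\tau)$ for all $\tau$. Both implications follow.
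\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Lower Bound}

Let $\Omega$ be the set of maximal antichains of $[t]$. The lower bound polynomial of \cite{JLV} is
\begin{equation}\label{eq:L}
\mathcal{L}(z_1,\dots,z_t)=\sum_{\emptyset\neq\jj\subseteq\Omega}(-1)^{|\jj|+1}\prod_{j\in\bigcap\jj}z_j ,
\end{equation}
where $\bigcap\jj$ is the intersection of the members of $\jj$.

\begin{lemma}\label{lem:L}
We have $\mathcal{L}(z_1,\dots,z_t)=\sum_A\prod_{j\in A}(z_j-1)$, where $A$ runs over all antichains, including the empty one.
\end{lemma}

\begin{proof}
Give each $A\subseteq[t]$ the weight $\prod_{j\in A}(z_j-1)$. The subsets of a set $S$ then have total weight $\prod_{j\in S}z_j$. The antichains are the sets contained in some member of $\Omega$, and the sets contained in every member of $\jj$ are the subsets of $\bigcap\jj$. So (\ref{eq:L}) is the inclusion-exclusion formula for the total weight of the antichains.
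\end{proof}

\begin{theorem}[{\cite[Theorem 6.2]{JLV}}]\label{thm:lower}
We have
\[
\mathcal{L}(\cc(h_1),\dots,\cc(h_t))=\|\mathrm{Reg}\|\leq\cc(f).
\]
The bound is sharp: for any components $G_1,\dots,G_t$ and any partial order on $[t]$, some network with these components and this order attains it.
\end{theorem}

\begin{proof}
For an antichain $A$, let $R_A$ be the set of periodic trajectories of $h$ in which the components in $A$ are not on, those in $\up A\setminus A$ are off, and all others are on. In such a trajectory, $A$ is the set of minimal elements among the components that are not on, so the sets $R_A$ are disjoint. The trajectory is regular, since $i\in\up A$ and $i\prec j$ imply $j\in\up A\setminus A$. Conversely, a regular trajectory lies in $R_A$ when $A$ is taken to be that set of minimal elements. Therefore
\begin{equation}\label{eq:reg}
\|\mathrm{Reg}\|=\sum_A\|R_A\|=\sum_A\prod_{j\in A}(\cc(h_j)-1),
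\end{equation}
and Lemma \ref{lem:L} and Proposition \ref{prop:sandwich} give the bound.

For sharpness we use the network of \cite{JLV}, which has all edges from $G_i$ to $G_j$ whenever $i\prec j$. If $i\prec j$ and $i$ is not on, then at some time all variables of $G_j$ are $0$. They remain $0$, so $j$ is off by periodicity. Thus $\mathrm{Per}=\mathrm{Reg}$.
\end{proof}

\begin{remark}
Applying inclusion-exclusion to subsets of $[t]$ also avoids a difficulty in the original argument. For the chain $1\prec2\prec3$, the cycles attached in \cite{JLV} to the antichain $\{1\}$ have component $2$ off, and those attached to $\{3\}$ have it on. The two families are disjoint, whereas \cite[Lemma 5.5]{JLV} assigns their intersection the empty product $\cc_1$. The proof above shows that the theorem is nevertheless correct.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
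\section{The Upper Bound}

For $K,L\subseteq[t]$, let $\phi_{K,L}=\prod_{k\in[t]\setminus(K\cup L)}z_k$ if $K$ and $L$ are disjoint, and $\phi_{K,L}=0$ otherwise. The upper bound polynomial of \cite{JLV} is
\begin{equation}\label{eq:U}
\mathcal{U}(z_1,\dots,z_t)=\sum_{\substack{I\subseteq N\subseteq[t]\\ J\subseteq M\subseteq[t]}}(-1)^{|N|+|M|+|I|+|J|}\,\phi_{N\cup\dn I,\;M\cup\up J}.
\end{equation}

\begin{theorem}[{\cite[Theorem 7.4 and Corollary 7.5]{JLV}}]\label{thm:upper}
We have
\[
\cc(f)\leq\|\mathrm{Adm}\|=\mathcal{U}(\cc(h_1),\dots,\cc(h_t)).
\]
\end{theorem}

\begin{proof}
On the limit cycles $\gamma$ of $h$, let $a_K$ be the indicator that all components in $K$ are on, and $b_L$ the indicator that all components in $L$ are off. Since $h$ is the product of the $h_i$,
\begin{equation}\label{eq:phi}
\sum_\gamma a_K(\gamma)\,b_L(\gamma)\,\cc_{|\gamma|}=\phi_{K,L}(\cc(h_1),\dots,\cc(h_t)).
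\end{equation}
The function $1-a_{\{i\}}+a_{\dn\{i\}}$ is $0$ if $i$ is on and some component below $i$ is not, and it is $1$ otherwise. The same holds for $1-b_{\{j\}}+b_{\up\{j\}}$, with ``off'' and ``above''. So the indicator of admissibility is
\begin{multline*}
\prod_{i\in[t]}\bigl(1-a_{\{i\}}+a_{\dn\{i\}}\bigr)\prod_{j\in[t]}\bigl(1-b_{\{j\}}+b_{\up\{j\}}\bigr)\\
=\sum_{\substack{I\subseteq N\subseteq[t]\\ J\subseteq M\subseteq[t]}}(-1)^{|N|+|M|+|I|+|J|}\,a_{N\cup\dn I}\,b_{M\cup\up J}.
\end{multline*}
Here the first product was expanded by taking the third term for $i\in I$, the second for $i\in N\setminus I$ and the first otherwise, and using $a_Ka_{K'}=a_{K\cup K'}$. The second product was expanded in the same way. Multiply by $\cc_{|\gamma|}$ and sum over $\gamma$. By (\ref{eq:phi}) this gives the equality, and Proposition \ref{prop:sandwich} gives the inequality.
\end{proof}

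\begin{theorem}[{\cite[Theorem 7.6]{JLV}}]\label{thm:fixed}
The two bounds have the same coefficient of $\cc_1$, and the number of fixed points of $f$ is
\[
C(f)_1=\sum_{\emptyset\neq\jj\subseteq\Omega}(-1)^{|\jj|+1}\,2^{|\bigcap\jj|}.
\]
This is the number of antichains of $[t]$.
\end{theorem}

\begin{proof}
In a fixed point of $h$, every component is on or off by Theorem \ref{thm:count}. Hence an admissible fixed point is regular, and $\mathrm{Reg}$, $\mathrm{Per}$ and $\mathrm{Adm}$ have the same fixed points. Each $R_A$ contains exactly one fixed point, in which the components in $A$ are off. So $C(f)_1$ is the number of antichains, which is $\mathcal{L}(2,\dots,2)$ by Lemma \ref{lem:L}.
\end{proof}

\subsection{The running example}
For Example \ref{ex:run} we have $\mathcal{L}=z_1+z_2-1$ and $\mathcal{U}=z_1z_2-z_1-z_2+3$, so
\[
3\cc_1+2\cc_2+3\cc_4\;\leq\;\cc(f)\;\leq\;3\cc_1+4\cc_2+9\cc_4 .
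\]
Theorems \ref{thm:wave} and \ref{thm:select} also give the exact value. A periodic trajectory amounts to a sequence $x_1$ with period $2$ and a sequence $x_3$ with period $4$ such that $x_3(\tau+1)\leq x_1(\tau)$. Each parity of $\tau$ allows $1+4$ choices, so there are $25$ periodic points. Of these, $9$ have period dividing $2$ and $3$ are fixed. Thus $\cc(f)=3\cc_1+3\cc_2+4\cc_4$.

\subsection{Trivial components}\label{sec:trivial}
Nothing so far depends on this subsection. We show that Corollary \ref{cor:product} and Theorems \ref{thm:lower}, \ref{thm:upper} and \ref{thm:fixed} remain true when $G$ has trivial components. Let $G_1,\dots,G_t$ now be the nontrivial components, ordered by reachability in $G$. Let $W$ be the set of their vertices, and let $h=(h_1,\dots,h_t)$.

\begin{proposition}
Restriction to $W$ is a bijection, commuting with the shift, from the periodic trajectories of $f$ to the periodic trajectories $y$ of $h$ such that
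\begin{equation}\label{eq:walk}
y_v(\tau+k)\leq y_u(\tau)
\end{equation}
for all $\tau$ and all walks in $G$ from $u\in W$ to $v\in W$, where $k$ is the length of the walk.
\end{proposition}

\begin{proof}
Lemma \ref{lem:copy} did not use the assumption on components. By that lemma and (\ref{eq:edge}), the restriction is a trajectory of $h$ satisfying (\ref{eq:walk}). The vertices outside $W$ span an acyclic graph, so the rule of $f$ determines their sequences one after another from those on $W$. This proves injectivity.

Given $y$, let $x_v(\tau)$ be the minimum of $y_u(\tau-k)$ over all walks to $v$ from a vertex $u\in W$, of any length $k\geq0$. Such walks exist because every vertex has an input. Then $x$ is periodic, and $x=y$ on $W$ by (\ref{eq:walk}). A walk of length $0$ occurs only for $v\in W$ and can be omitted, since an edge into $v$ from its own component contributes the same value. Grouping the remaining walks by their last edge gives $x_v(\tau)=\min_{u\to v}x_u(\tau-1)$, so $x$ is a trajectory of $f$.
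\end{proof}

A regular trajectory satisfies (\ref{eq:walk}): within a component this is (\ref{eq:edge}) for $h$, and between components $y_u$ is always $1$ or $y_v$ is always $0$. In turn, (\ref{eq:walk}) implies admissibility. So Proposition \ref{prop:sandwich} holds after restriction to $W$, and the later proofs apply unchanged.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Discussion}

The dynamical content of the results above lies in Lemma \ref{lem:copy}. Applied around the cycles of a component, it produces the loop number and the exact count. Applied at a single vertex, it shows that edges between components can only remove limit cycles. In \cite{JLV} and \cite{VL} these two conclusions need separate arguments, each resting on the existence of long walks of prescribed lengths. Here the cyclic classes appear only as the residues $d(v)$ modulo $c$, used to write down a trajectory. The two polynomials then come from sorting the regular trajectories by an antichain and from multiplying out one indicator function.

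Results on long walks say more than is needed to count limit cycles, because they also control how an arbitrary state approaches its limit cycle. Our argument looks only at states that are already periodic. For that reason it says nothing about the lengths of transients, for which \cite{JLV} quotes bounds from the theory of Boolean matrices.

\end{document}
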